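\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bd}{\mathbf d}
\newcommand{\co}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Hall algebras of singular curves]{Hall algebras of singular curves:\\ freeness of the spherical subalgebra}
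\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, 14H60, 11F70.}
\keywords{Hall algebras, Singular curves, Eisenstein series, Intertwining operators}

\begin{abstract}
We prove that the spherical Hall algebra of vector bundles on a geometrically integral projective curve over a finite field is a free associative algebra as soon as the curve has two singular points, of arbitrary type. On any singular curve there are no quadratic relations. If the only singularity is one node or one cusp, cubic relations occur. For the split nodal cubic we find all cubic relations and show that the spherical Hall algebra is a universal enveloping algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kapranov \cite{Ka97} interpreted the Hall algebra of vector bundles on a smooth projective curve over a finite field as the algebra of unramified automorphic functions for all the groups $\GL_n$, with product given by Eisenstein series. Its spherical subalgebra is generated by the characteristic functions $u_d$ of the line bundles of degree $d$. The functional equation of Eisenstein series becomes a family of quadratic relations among the $u_d$. For the projective line these relations give a half of quantum affine $\mathfrak{sl}_2$; see also \cite{BK01}.

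Finding all the relations has been a basic problem since then. For elliptic curves it was solved by Burban and Schiffmann \cite{BS12}, and Schiffmann \cite{Sch12} showed that one family of cubic relations has to be added to Kapranov's. Shuffle algebra descriptions in any genus were obtained in \cite{SV12,KSV17}. A presentation by quadratic and cubic relations for generic curves was given by Negu\c{t}, Sala and Schiffmann \cite{NSS}.

Vector bundles on a singular curve form an exact category, so the same algebra is defined and the same problem arises. The only earlier work on it that we know is Yanagida's \cite{Ya15}. He introduces a composition subalgebra in the motivic Hall algebra of an integral curve, and in arithmetic genus one he states an isomorphism with the composition algebra of a smooth elliptic curve. On the other side of mirror symmetry, Morton and Samuelson \cite{MS21} observed that relations in the skein algebra of the torus can be lost when the torus is punctured.

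In this paper we solve the problem for every geometrically integral projective curve with at least two singular closed points. The answer is that there are no relations at all: the $u_d$ generate a free algebra (Theorem~\ref{thm:main}). No assumption is made on the singularities, the genus or the finite field. One singular point already destroys all quadratic relations. In particular, for Hall algebras of functions over a finite field, a singular cubic does not give the elliptic Hall algebra with its usual generators. The number two is optimal, because a curve whose only singularity is a node or a cusp has cubic relations. For the split nodal cubic we determine these relations, and we prove that the $u_d$ are primitive for a cocommutative coproduct (Theorem~\ref{thm:cubic}).

The proof starts from the constant term. It turns a relation of rank $n$ into a linear dependence among $n!$ vectors, indexed by the orderings of $n$ spectral parameters. Each of these vectors is a tensor product over the singular points. At one singular point we construct a linear form which bounds the first entry of an ordering from below, and at a second point a form which bounds it from above. The bounds meet, and they continue to meet after the first entry is removed. The product of the two forms therefore detects exactly one ordering.

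The paper is organized as follows. Section~\ref{sec:prel} collects what we need on Hall algebras, flags and intertwining operators. In Section~\ref{sec:main} we state the main results and translate relations into constant terms. Section~\ref{sec:flags} is a local study of flags over a singular local ring. Freeness is proved in Section~\ref{sec:free}, and Section~\ref{sec:one} treats curves with a single node or cusp.

\section{Preliminaries}\label{sec:prel}

\subsection{Hall algebras}

Let $X$ be a geometrically integral projective curve over $\Fq$, of arithmetic genus $\mathsf g$. Its normalization $\widetilde X$ has genus $\tilde{\mathsf g}$, function field $F$ and zeta function $\zeta(y)$. A \emph{subbundle} of a vector bundle $V$ is a subsheaf $W$ such that $V/W$ is locally free. The Euler form on vector bundles is
\[
\langle V,W\rangle=(1-\mathsf g)\rk V\rk W+\rk V\deg W-\rk W\deg V .
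\]
The \emph{Hall algebra} of $X$ is the space of finitely supported complex functions on isomorphism classes of vector bundles, with the associative product
\[
(f*f')(V)=\sum_{W\subset V\text{ subbundle}}q^{\langle V/W,W\rangle/2}f(W)f'(V/W).
\]
For $d\in\Z$ let $u_d$ be the characteristic function of the finite set of line bundles of degree $d$. The \emph{spherical Hall algebra} $\bU_X$ is the subalgebra generated by all the $u_d$. It is graded by rank.

\subsection{Adeles and flags}

For a place $v$ of $F$ let $\co_v\subset F_v$ be the completed local ring and field, and put $q_v=q^{\deg v}$. For a closed point $x\in X$ let $\co_x$ be the completed local ring of $X$. Then
\[
\co_x\subset\widetilde\co_x:=\prod_{v|x}\co_v\subset F_x:=\prod_{v|x}F_v .
\]
The first inclusion has finite index, and it is strict exactly when $x$ is singular. We call $x$ a \emph{node or cusp} if the $\co_x$-module $\widetilde\co_x/\co_x$ has length one.

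Let $\A$ be the ring of adeles of $F$, and define the degree of an idele $t$ by $|t|=q^{\deg t}$. Let $G=\GL_n$, let $B=TN$ be the upper triangular subgroup, and let $\delta(\beta)=\prod_{i<j}|\beta_{ii}/\beta_{jj}|$ be its modulus character. Put
\[
K_x=G(\co_x),\qquad K_X=\prod_xK_x,\qquad \widetilde K=\prod_vG(\co_v).
\]
For $g\in G(\A)$ let $V_g$ be the vector bundle with generic fibre $F^n$ and completed stalks $g_x\co_x^n$. As for smooth curves, this identifies $G(F)\backslash G(\A)/K_X$ with the set of isomorphism classes of bundles of rank $n$.

Let $\Fl(F_x)=\prod_{v|x}\Fl(F_v)$ be the space of complete flags in $F_x^n$. We identify $B(F_x)g$ with the flag $g^{-1}E^{\rm st}$, where $E^{\rm st}$ is the standard flag. Let $\Lambda$ be a free $\co_x$-lattice. A flag $E$ is \emph{$\Lambda$-integral} if $\Lambda$ has a basis whose first $i$ vectors span $E_i$ for every $i$. For $\Lambda=\co_x^n$ we just say \emph{integral}. The integral flags form the compact open set $B(F_x)\backslash B(F_x)K_x$. We denote its characteristic function by $\phi_x$. If $x$ is smooth, then $\phi_x=1$.

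An \emph{ordering} of a finite set $S$ is a list $a=(a_1,\dots,a_n)$ of its elements, which we call letters. Let $E,E'$ be flags and let $b,a$ be orderings of $S$. We say that $(E',a)$ is \emph{matched} with $(E,b)$ if there is an $F_x$-basis $(\epsilon_s)_{s\in S}$ such that, for all $i$,
\[
E_i=\langle \epsilon_{b_1},\dots,\epsilon_{b_i}\rangle,\qquad
E'_i=\langle \epsilon_{a_1},\dots,\epsilon_{a_i}\rangle .
\]
For fixed $E,a,b$, the flags $E'$ with this property form a Schubert cell.

\subsection{Intertwining operators}\label{subsec:int}

Orderings of $\{1,\dots,n\}$ are identified with elements of $S_n$, and $o=(1,\dots,n)$. For $z=(z_1,\dots,z_n)$ write $z_a=(z_{a_1},\dots,z_{a_n})$, and put $\K=\C(z_1,\dots,z_n)$. Let $\operatorname{Inv}(b,a)$ be the set of pairs $(i,j)$ such that $i$ precedes $j$ in $a$ and $j$ precedes $i$ in $b$.

For $z\in(\C^\times)^n$ let $I_v(z)$ be the space of smooth functions $f$ on $G(F_v)$ with
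\[
f(\beta g)=\delta(\beta)^{1/2}\prod_iz_i^{-\deg\beta_{ii}}f(g),\qquad \beta\in B(F_v).
\]
Restriction to $G(\co_v)$ identifies it with the space of locally constant functions on $\Fl(F_v)$. Let $w$ be the permutation matrix of $b^{-1}a$ and let $N^-$ be the lower unitriangular group. The standard operator $\cM_v(b,a)\colon I_v(z_a)\to I_v(z_b)$ is
\begin{equation}\label{eq:M}
(\cM_v(b,a)f)(g)=\int_{(N\cap wN^-w^{-1})(F_v)}f(w^{-1}ng)\,dn,\qquad \operatorname{vol}(\co_v)=1 .
\end{equation}
If $g$ represents the flag $E$, then $w^{-1}ng$ runs through the flags $E'$ such that $(E',a)$ is matched with $(E,b)$.

We use the following standard facts; see \cite[\S3]{Ca80} and \cite[\S IV.1]{Wa03}. The integral converges if $|z_i/z_j|<1$ for all $(i,j)\in\operatorname{Inv}(b,a)$. It commutes with right translations. On the vectors fixed by an open subgroup of $G(\co_v)$ it is a rational function of $z$. It multiplies the constant function on $\Fl(F_v)$ by
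\[
\prod_{(i,j)\in\operatorname{Inv}(b,a)}\frac{1-q_v^{-1}(z_i/z_j)^{\deg v}}{1-(z_i/z_j)^{\deg v}} .
\]
Let $\cN_v(b,a)$ be $\cM_v(b,a)$ divided by this factor, and let $\cN_x=\bigotimes_{v|x}\cN_v$. We regard these as $\K$-linear operators on locally constant $\K$-valued functions. Since $I_v(z)$ is irreducible for generic $z$, for any three orderings we have
\begin{equation}\label{eq:cocycle}
\cN_x(b,a')\cN_x(a',a)=\cN_x(b,a).
\end{equation}
Finally put
\[
c(y)=q^{1-\tilde{\mathsf g}}\frac{\zeta(y)}{\zeta(y/q)},\qquad
c(b,a)=\prod_{(i,j)\in\operatorname{Inv}(b,a)}c(z_i/z_j).
\]
The functional equation of $\zeta$ gives $c(y)c(1/y)=1$. Hence the $c(b,a)$ also satisfy \eqref{eq:cocycle}.

\section{Spherical Hall algebras and constant terms}\label{sec:main}

In this section we state the main results and give a criterion for a relation to hold in $\bU_X$.

\subsection{The homomorphism $\Xi$}

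Let $A_n=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$. We regard $z^{\bd}$ as the word $(d_1,\dots,d_n)$, so that $A=\bigoplus_{n\ge0}A_n$ is the free algebra on generators indexed by $\Z$. There is a surjective homomorphism
\[
\Xi=\bigoplus_n\Xi_n\colon A\longrightarrow\bU_X,\qquad z^{\bd}\mapsto u_{d_1}*\dots*u_{d_n}.
\]

\begin{theorem}\label{thm:main}
Let $X$ be a geometrically integral projective curve over $\Fq$.
\begin{enumerate}
\item If $X$ has at least two singular closed points, then $\Xi$ is an isomorphism. That is, $\bU_X$ is the free associative algebra on the $u_d$, $d\in\Z$.
\item If $X$ is singular, then $\Xi_2$ is injective.
\item If $X$ has exactly one singular closed point, and this point is a node or cusp, then $\Xi_3$ is not injective.
\end{enumerate}
\end{theorem}

For smooth curves $\Xi_2$ is not injective \cite{Ka97}. So we obtain the following classification.

\begin{corollary}
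Suppose that every singular point of $X$ is a node or cusp. Then the $u_d$ generate $\bU_X$ freely if and only if $X$ has at least two singular closed points.
\end{corollary}

\begin{theorem}\label{thm:cubic}
Let $X$ be obtained from $\mathbb P^1$ by gluing two rational points.
\begin{enumerate}
\item There is a coproduct on $\bU_X$ for which every $u_d$ is primitive. Hence $\bU_X$ is the universal enveloping algebra of the Lie subalgebra generated by the $u_d$.
\item We have $\ker\Xi_3=\varrho\,A_3^{S_3}$, where $\varrho=(z_1+z_3)(z_2^2-z_1z_3)$. In particular $[u_d,[u_{d-1},u_{d+1}]]=0$ for all $d\in\Z$.
\end{enumerate}
\end{theorem}

The last identity is the cubic relation of the elliptic Hall algebra \cite{Sch12}. Thus it survives on the nodal cubic, while the quadratic relations do not.

\subsection{A criterion for relations}

Let $\Sigma$ be the set of singular closed points of $X$. For smooth curves the following computation is the one that underlies \cite{Ka97,SV12}.

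\begin{proposition}\label{prop:crit}
For $p\in A_n$, we have $\Xi_n(p)=0$ if and only if
\begin{equation}\label{eq:crit}
\sum_{a\in S_n}p(z_a)\,c(o,a)\bigotimes_{x\in\Sigma}\cN_x(o,a)\phi_x=0 .
\end{equation}
\end{proposition}

\begin{proof}
Define $f_{\bd}$ on $G(\A)$ as follows. If $g\in\beta K_X$ for some $\beta\in B(\A)$ with $\deg\beta_{ii}=d_i$ for all $i$, put $f_{\bd}(g)=\delta(\beta)^{1/2}$. Otherwise put $f_{\bd}(g)=0$.

For $\gamma\in G(F)$, the flag $\gamma^{-1}E^{\rm st}$ is the generic fibre of a flag of subbundles of $V_g$ exactly when it is $g_x\co_x^n$-integral for all $x$. This means that $\gamma g\in\beta K_X$ for some $\beta\in B(\A)$, and then the successive quotients have degrees $\deg\beta_{ii}$. Moreover $\delta(\beta)=\prod_{i<j}q^{d_i-d_j}$. So, for $p=\sum p_{\bd}z^{\bd}$ and $f_p=\sum p_{\bd}f_{\bd}$,
\[
\Xi_n(p)(V_g)=q^{(1-\mathsf g)n(n-1)/4}\,\theta_p(g),\qquad
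\theta_p(g):=\sum_{\gamma\in B(F)\backslash G(F)}f_p(\gamma g).
\]
The function $\theta_p$ has compact support modulo $G(F)$. Let $\theta_{p,N}$ be its constant term along $N$. By unfolding, $\|\theta_p\|^2$ is the integral of $\overline{f_p}\,\theta_{p,N}$ over $B(F)N(\A)\backslash G(\A)$. Hence $\theta_p=0$ if and only if $\theta_{p,N}=0$.

The function $\phi_z=\sum_{\bd}z^{-\bd}f_{\bd}$ is the vector $\bigotimes_x\phi_x$ of the global principal series with parameter $z$. We have $f_p=\oint p(z)\phi_z$, where $\oint$ is the mean over a compact torus on which $|z_i/z_j|<q^{-1}$ for $i<j$. On this torus the Eisenstein series of $\phi_z$ converges absolutely. Its constant term is the sum over $b\in S_n$ of the adelic integrals \eqref{eq:M} from $z$ to $z_b$, with $\operatorname{vol}(\A/F)=1$; see \cite[II.1.5--II.1.7]{MW95}. For this measure $\prod_v\co_v$ has volume $q^{1-\tilde{\mathsf g}}$. So the $b$-th term is $c(b,o)\bigotimes_{x\in\Sigma}\cN_x(b,o)\phi_x$, viewed in the principal series with parameter $z_b$.

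Let $k\in\widetilde K$, and let $t\in T(\A)$ have degree vector $\mathbf e$. In the $b$-th term rename the variables so that $z_b$ becomes $z$. Then $z$ becomes $z_a$, where $a=b^{-1}$, and
\[
\delta(t)^{-1/2}\theta_{p,N}(tk)=\sum_{a}\oint z^{-\mathbf e}\,p(z_a)\,c(o,a)\Big(\bigotimes_{x\in\Sigma}\cN_x(o,a)\phi_x\Big)(k).
\]
The $a$-th integrand is holomorphic on the connected Reinhardt domain where $|z_i/z_j|<q^{-1}$ for $(i,j)\in\operatorname{Inv}(o,a)$, and the $a$-th torus lies in this domain. All these pairs have $i>j$. So we may move every torus to a common one, on which $|z_i/z_j|<q^{-1}$ for all $i>j$. The right side is then the coefficient of $z^{\mathbf e}$ in a Laurent expansion of the left side of \eqref{eq:crit}, evaluated at $k$. Every $\mathbf e\in\Z^n$ occurs, and $G(\A)=N(\A)T(\A)\widetilde K$. The claim follows.
\end{proof}

\section{Integral flags over singular local rings}\label{sec:flags}

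Fix a singular point $x$. Write $R=\co_x$, $\widetilde R=\widetilde\co_x$ and $L=F_x$, and let $\fm$ be the maximal ideal of $R$. Choose $\alpha\in\widetilde R\setminus R$. A vector of a free $R$-module $\Lambda$ is \emph{unimodular} if it does not lie in $\fm\Lambda$.

\subsection{The flag of a datum}

A \emph{datum} $\cD=(S,\prec,\mathcal P)$ consists of a finite totally ordered set $(S,\prec)$ and a set $\mathcal P$ of disjoint two-element subsets of $S$. The smaller member of a pair in $\mathcal P$ is called \emph{low}. For $m\in S$, let $\cD\setminus m$ be the datum obtained by deleting the letter $m$, and also deleting from $\mathcal P$ the pair containing $m$, if there is one.

Let $\Lambda=\bigoplus_{s\in S}Re_s$, and define an $L$-basis of $L\Lambda$ by
\[
\tilde e_s=\begin{cases}e_s+\alpha e_{s'}&\text{if $s$ is low, with partner $s'$},\\ e_s&\text{otherwise.}\end{cases}
\]
Let $E_{\preceq s}$ and $E_{\prec s}$ be the $L$-spans of the $\tilde e_t$ with $t\preceq s$ and $t\prec s$ respectively. The $E_{\preceq s}$ form a flag $E=E(\cD)$. Let $b=b(\cD)$ be the increasing ordering of $S$. An ordering $a$ of $S$ is \emph{admissible} for $\cD$ over $R$ if there is a $\Lambda$-integral flag $E'$ such that $(E',a)$ is matched with $(E,b)$.

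Admissibility can be tested one letter at a time. Namely, $a$ is admissible if and only if there is a vector $\xi$ with the following two properties.
\begin{itemize}
\item[(i)] $\xi\in\Lambda\cap E_{\preceq a_1}$ is unimodular, and its $\tilde e_{a_1}$-coefficient is invertible in $L$.
\item[(ii)] Some $(\Lambda/R\xi)$-integral flag, labelled by $(a_2,\dots,a_n)$, is matched with the image of $E$ in $L\Lambda/L\xi$, labelled by $b$ with $a_1$ deleted.
\end{itemize}
Indeed, given $E'$, take for $\xi$ the first vector of a basis of $\Lambda$ adapted to $E'$. Conversely, given a common basis $(\epsilon_s)_{s\ne a_1}$ in (ii), lift each $\epsilon_s$ to $E_{\preceq s}$, adjoin $\xi$, and let $E'$ be the preimage of the flag in (ii).

\begin{lemma}\label{lem:step}
Let $m$ be the smallest letter of $\cD$ which is not low.
\begin{enumerate}
\item If $a$ is admissible for $\cD$, then $a_1\succeq m$.
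\item Suppose that $m$ is unpaired, or is paired with its immediate predecessor. Then $(m,a_2,\dots,a_n)$ is admissible for $\cD$ if and only if $(a_2,\dots,a_n)$ is admissible for $\cD\setminus m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All letters $s\prec m$ are low. Suppose that $\sum_{s\prec m}\lambda_s\tilde e_s\in\Lambda$. The pairs are disjoint, so $\lambda_s\in R$ and $\lambda_s\alpha\in R$ for each $s$. As $\alpha\notin R$, the element $\lambda_s$ is not a unit of $R$. Thus $\lambda_s\in\fm$ and $\lambda_s\alpha\in\fm\widetilde R\cap R=\fm$. This proves
\begin{equation}\label{eq:nonunimodular}
\Lambda\cap E_{\prec m}\subset\fm\Lambda ,
\end{equation}
and (1) follows from (i).

(2) Let $S_0$ consist of $m$ and its partner, if it has one. Write $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_0$ and $\Lambda_1$ are spanned by the $e_s$ with $s\in S_0$ and $s\notin S_0$ respectively. Let $E^-\subset L\Lambda_1$ be the span of the $\tilde e_s$ with $s\prec\min S_0$. By hypothesis $E_{\preceq m}=L\Lambda_0\oplus E^-$.

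Let $\xi$ satisfy (i) with $a_1=m$. Write $\xi=\xi_0+\xi_1$ with $\xi_0\in\Lambda_0$ and $\xi_1\in\Lambda_1\cap E^-$. By \eqref{eq:nonunimodular}, $\xi_0$ is unimodular. Choose a linear form $\mu\colon\Lambda\to R$ with $\mu(\Lambda_1)=0$ and $\mu(\xi_0)=1$. The map $\eta\mapsto\eta-\mu(\eta)\xi_1$ is an automorphism of $\Lambda$ which sends $\xi$ to $\xi_0$. It is the identity on $E^-$ and on $L\Lambda/E^-$, so it preserves the flag $E$. We may therefore assume that $\xi\in\Lambda_0$.

Now $\Lambda/R\xi=(\Lambda_0/R\xi)\oplus\Lambda_1$, and $\tilde e_s\in L\Lambda_1$ for $s\notin S_0$. If $m$ is unpaired, the first summand is zero. If $m$ has partner $s$, the first summand is free of rank one, and by (i) the image of $\tilde e_s$ spans it over $L$. In that case we call a generator of this summand $e_s$. In both cases $\Lambda/R\xi$ and the image of $E$ are the lattice and the flag of $\cD\setminus m$. So for every $\xi$ satisfying (i), condition (ii) says that $(a_2,\dots,a_n)$ is admissible for $\cD\setminus m$. Finally, $\xi=e_m$ satisfies (i).
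\end{proof}

\subsection{Two opposite data}

For $1\le k\le n$ we define two data on $\{k,\dots,n\}$.
\begin{itemize}
\item[-] In $\cD_k^+$ the even letters come first, in decreasing order, followed by the odd letters in increasing order. The pairs are the subsets $\{j,j+1\}$ with $j$ odd.
\item[-] In $\cD_k^-$ the order is the opposite one. The pairs are the subsets $\{j,j+1\}$ with $j$ even.
\end{itemize}
For example, $\cD_1^+$ has the order $\cdots\prec6\prec4\prec2\prec1\prec3\prec5\prec\cdots$.

\begin{proposition}\label{prop:unique}
Let $R^+$ and $R^-$ be the completed local rings of two singular points. The ordering $o$ is the only one which is admissible both for $\cD_1^+$ over $R^+$ and for $\cD_1^-$ over $R^-$.
\end{proposition}

\begin{proof}
In either datum $\cD_k^\pm$, the order consists of a decreasing block of one parity followed by an increasing block of the other parity. All letters of the first block other than $k$ are low, and no letter of the second block is low. If $k$ lies in the first block, then it is the last letter there, and it is unpaired. If $k$ lies in the second block, then it is the first letter there. In that case its partner $k+1$, if present, is its immediate predecessor.

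So in both data $k$ is the smallest letter which is not low, and Lemma~\ref{lem:step}(2) applies to it. Moreover $\cD_k^\pm\setminus k=\cD_{k+1}^\pm$.

The two orders are opposite. By Lemma~\ref{lem:step}(1), an ordering which is admissible for both $\cD_k^+$ and $\cD_k^-$ must begin with $k$. By Lemma~\ref{lem:step}(2) and descending induction on $k$, the ordering $(k,\dots,n)$ is admissible for both data, and no other ordering is.
\end{proof}

\section{Freeness}\label{sec:free}

\subsection{Linear forms at a singular point}

Let $x$ be singular and let $\cD$ be a datum on $\{1,\dots,n\}$. Define a $\K$-linear form on locally constant functions on $\Fl(F_x)$ by
\[
\lambda_{x,\cD}(\psi)=\big(\cN_x(b(\cD),o)\psi\big)\big(E(\cD)\big).
\]

\begin{lemma}\label{lem:support}
The rational function $\lambda_{x,\cD}(\cN_x(o,a)\phi_x)$ is nonzero if and only if $a$ is admissible for $\cD$ over $\co_x$.
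\end{lemma}

\begin{proof}
Write $b=b(\cD)$ and $E=E(\cD)$. By \eqref{eq:cocycle} the function equals $(\cN_x(b,a)\phi_x)(E)$. In the domain of convergence, this is a nonzero multiple of the integral \eqref{eq:M} over the cell of flags $E'$ such that $(E',a)$ is matched with $(E,b)$. The integrand vanishes unless $E'$ is integral. So if $a$ is not admissible, the function is zero.

If $a$ is admissible, take all $z_i$ real and positive in the domain of convergence. The integrand is then nonnegative, and it is positive on the nonempty open subset of integral flags in the cell. So the integral is positive.
\end{proof}

\subsection{Injectivity of $\Xi$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1),(2)]
Let $x^+\ne x^-$ be singular points, and suppose that $\Xi_n(p)=0$. We apply a tensor product of linear forms to \eqref{eq:crit}. At $x^\pm$ we take $\lambda_{x^\pm,\cD_1^\pm}$. At each other singular point we take evaluation at the standard flag, which is nonzero on $\phi_x$.

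By Lemma~\ref{lem:support} and Proposition~\ref{prop:unique}, every term with $a\ne o$ is sent to zero. The term with $a=o$ is sent to $p(z)$ times a nonzero element of $\K$. Hence $p=0$, which proves (1).

For $n=2$, Lemma~\ref{lem:step} shows that $o$ is the only ordering admissible for $\cD_1^+$. So the same argument works with one singular point, which proves (2).
\end{proof}

The theorem also covers many curves with one singular point, for example those with an ordinary quadruple point whose branches are rational.

\begin{corollary}\label{cor:partial}
If $X$ has a partial normalization $X'\to X$ with at least two singular closed points, then the $u_d$ generate $\bU_X$ freely.
\end{corollary}

\begin{proof}
We have $K_X\subset K_{X'}\subset\widetilde K$. Averaging over right translations by $K_{X'}$ sends the function $f_{\bd}$ of $X$ to the function $f_{\bd}$ of $X'$, times a positive constant which does not depend on $\bd\in\Z^n$. So every relation of rank $n$ in $\bU_X$ holds in $\bU_{X'}$, and Theorem~\ref{thm:main}(1) applies.
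\end{proof}

\section{Curves with a single node or cusp}\label{sec:one}

\subsection{Existence of cubic relations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $x$ be the singular point, with maximal ideal $\fm$ and residue field $\kappa$, and let $n=3$. Since $\widetilde\co_x/\co_x$ is simple, $\fm$ is an ideal of $\widetilde\co_x$, and $D=\widetilde\co_x/\fm$ is a two-dimensional $\kappa$-algebra. The group $K_x$ contains the kernel of $G(\widetilde\co_x)\to G(D)$. So the $K_x$-orbits on $\Fl(F_x)$ correspond to the $G(\kappa)$-orbits on $\Fl(D)$.

The six vectors $\cN_x(o,a)\phi_x$ are $K_x$-invariant. We claim that they span a space of dimension at most five.
\begin{itemize}
\item[-] Suppose that $D=\kappa[\varepsilon]/(\varepsilon^2)$. The orbits correspond to the $B(\kappa)$-orbits on $\mathfrak{gl}_3/\mathfrak b$. The classes with nonzero $(3,1)$-entry form one orbit. The remaining classes form four orbits, according to which of the other two entries vanish.
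\item[-] Suppose that $D$ is a field. There are four orbits, according to which of $E_1,E_2$ are defined over $\kappa$. For instance, if neither is, the flag is determined by the rational plane containing $E_1$, the complementary rational line in $E_2$, and the non-rational line $E_1$ in that plane. The group $G(\kappa)$ is transitive on such triples.
\item[-] Suppose that $D=\kappa\times\kappa$. The orbits are indexed by $w\in S_3$. Identify both branches with $\kappa((t))$. Exchanging them fixes $\phi_x$, commutes with $\cN_x(o,a)$, and acts on orbits by $w\mapsto w^{-1}$. The invariant functions form a space of dimension five.
\end{itemize}
So the space $Z$ of all $(p_a)\in\K^{S_3}$ with $\sum_ap_a\,c(o,a)\cN_x(o,a)\phi_x=0$ is nonzero.

Let $\sigma\in S_3$ act on $\K$ by $z_i\mapsto z_{\sigma(i)}$. Apply first $\sigma$, and then $c(o,\sigma)\cN_x(o,\sigma)$, to the equation defining $Z$. By \eqref{eq:cocycle}, this shows that $Z$ is stable under the semilinear action $(\sigma p)_{\sigma a}=\sigma(p_a)$. By Galois descent, $Z$ contains a nonzero invariant vector. Such a vector has the form $p_a=p(z_a)$ with $p\in\K$. After multiplying by a symmetric polynomial we may assume that $p\in A_3$. Then $\Xi_3(p)=0$ by Proposition~\ref{prop:crit}.
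\end{proof}

\subsection{The nodal cubic and the Hecke algebra}

From now on $X$ is the curve of Theorem~\ref{thm:cubic}. Let $H$ be the Iwahori--Hecke algebra of $S_n$ over $\K$, acting on functions on $\Fl(\Fq)$. It has the basis $T_w$, and its generators satisfy $T_i^2=(q-1)T_i+q$. Transposition is the anti-involution $T_w^*=T_{w^{-1}}$. Let $\tau(h)$ be the coefficient of $T_1$ in $h$, where $1$ is the identity of $S_n$. Put $(h,h')=\tau(hh'^*)$, so that $(T_w,T_{w'})=q^{\ell(w)}\delta_{w,w'}$.

Let $v$ be a branch of the node, and let $y=z_{a_i}/z_{a_{i+1}}$. Split the integral \eqref{eq:M} for a simple reflection into the parts over $\co_v$ and over $F_v\setminus\co_v$. On functions pulled back from $\Fl(\Fq)$, the two parts are $q^{-1}T_i$ and $(1-q^{-1})y/(1-y)$; cf.\ \cite[Theorem 3.4]{Ca80}. So at both branches $\cN_v$ is given by
\begin{equation}\label{eq:R}
\cN(as_i,a)=r(y)\,T_i+\frac{(q-1)y}{q-y},\qquad r(y)=\frac{1-y}{q-y}.
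\end{equation}
The function $\phi_x$ is the characteristic function of the diagonal in $\Fl(\Fq)^2$. Viewing functions on $\Fl(\Fq)^2$ as matrices, we get
\[
\cN_x(o,a)\phi_x=h_a:=\cN(o,a)\cN(o,a)^*\in H .
\]
For $\mathbb P^1$ we have $c(y)=r(1/y)/r(y)$. Hence $c(o,a)=\omega(a)/\omega(o)$, where
\[
\omega(a)=\prod_{k<l}r(z_{a_k}/z_{a_l})^{-1}.
\]
So \eqref{eq:crit} reads $\sum_ap(z_a)\omega(a)h_a=0$.

For $I\subset\{1,\dots,n\}$, define $\omega$ and $h$ in the same way on orderings of $I$, with the increasing ordering in place of $o$. Let $\cF_I$ be the space of functions $a\mapsto\omega(a)\lambda(h_a)$ on these orderings, where $\lambda$ runs over the $\K$-linear forms. Put $\cF=\cF_{\{1,\dots,n\}}$. Then $\Xi_n(p)=0$ if and only if $\sum_ap(z_a)f(a)=0$ for all $f\in\cF$.

The next proof pairs two families which are triangular in opposite directions. This device is familiar from Yang--Baxter bases \cite{LLT97} and stable envelopes \cite{MO19}.

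\begin{lemma}\label{lem:product}
Let $\{1,\dots,n\}=I\sqcup J$, and let $f\in\cF_I$ and $f'\in\cF_J$. Then the function $a\mapsto f(a|_I)f'(a|_J)$ belongs to $\cF$.
\end{lemma}

\begin{proof}
Put $a'=(a|_I,a|_J)$ and $a''=(a|_J,a|_I)$. Let $b'=o'$ and $b''=o''$. Then $a''=a'd$ for a fixed permutation $d$ of length $|I||J|$.

Let $W'=S_{|I|}\times S_{|J|}$, with Hecke algebra $H'\subset H$, and let $\ell'(w)$ be the minimal length in the coset $W'w$. Write $a=a'e$ and $m=\ell(e)$. Both $e$ and $d$ are minimal in their cosets, and $\ell(d^{-1}e)=\ell(d)-m$.

Put $Y=\cN(b',a')\in H'$. For a simple reflection $s\in W'$, the element $d^{-1}sd$ is also simple, and $T_sT_d=T_dT_{d^{-1}sd}$. Hence $T_d\,\cN(b'',a'')=YT_d$, and so
\[
\cN(b',a)=Y\cN(a',a),\qquad T_d\,\cN(b'',a)=YT_d\,\cN(a'',a).
\]
Let $\rho'$ and $\rho''$ be the products of the $r(z_i/z_j)$ over $\operatorname{Inv}(a',a)$ and $\operatorname{Inv}(a'',a)$ respectively. By \eqref{eq:R},
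\begin{align*}
\cN(a',a)&=\rho'\,T_e+(\text{terms $T_w$ with }\ell'(w)<m),\\
T_d\,\cN(a'',a)&=q^{\ell(d)-m}\rho''\,T_e+(\text{terms $T_w$ with }\ell'(w)>m).
\end{align*}
For the second line, note that $\cN(a'',a)$ is a product of $\ell(d)-m$ factors \eqref{eq:R}, and each factor lowers $\ell'$ by at most one. To reach $\ell'=m$, each factor must take $T_w$ to $T_{ws_i}$ along the descending path from $d$ to $e$. It then contributes $q\,r(y)$.

Left multiplication by $H'$ preserves the span of each coset. Different cosets are orthogonal. So for $h\in H'$ we get
\[
\big(h\,\cN(b',a),\,T_d\,\cN(b'',a)\big)=q^{\ell(d)}\rho'\rho''\,\tau(hYY^*).
\]
By \eqref{eq:cocycle} the left side is a linear form in $h_a$ whose coefficients do not depend on $a$. On the right side $YY^*=h_{a|_I}\otimes h_{a|_J}$, and every linear form on $H'$ equals $\tau(h\,\cdot)$ for some $h$. Finally $\omega(a)\rho'\rho''=\omega(a|_I)\omega(a|_J)$. The lemma follows.
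\end{proof}

\subsection{The coproduct and the cubic relations}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
(1) Give $A$ the coproduct for which $A_1$ is primitive. Let $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,n\}$. The component of the coproduct of $p\in A_n$ in $A_k\otimes A_{n-k}$ is $P=\sum_ap(z_a)$, summed over the orderings $a$ with $a|_I$ and $a|_J$ increasing.

Suppose that $\Xi_n(p)=0$. For $f\in\cF_I$ and $f'\in\cF_J$, Lemma~\ref{lem:product} gives
\[
\sum_{a^1,a^2}P(z_{a^1},z_{a^2})f(a^1)f'(a^2)=\sum_{a\in S_n}p(z_a)f(a|_I)f'(a|_J)=0,
\]
where $a^1$ and $a^2$ run over the orderings of $I$ and $J$. By Proposition~\ref{prop:crit}, the maps $p\mapsto\sum p(z_a)\omega(a)h_a$ for $I$ and $J$ embed $\Xi(A_k)$ and $\Xi(A_{n-k})$ in the two Hecke algebras, with coefficients in disjoint sets of variables. So their tensor product embeds in $H'$, and $(\Xi\otimes\Xi)(P)=0$.

Thus the coproduct descends to $\bU_X$. This is a connected graded bialgebra over $\C$ generated by the primitive elements $u_d$. The last assertion follows from the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems.

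(2) Let $n=3$, and let $\bar a$ be the reverse of $a$. Since $h_a^*=h_a$, we have $\dim\cF\le5$. For $|I|=2$, the space $\cF_I$ consists of all functions, because the square of \eqref{eq:R} is not a scalar. By Lemma~\ref{lem:product}, $\cF$ therefore contains every function which depends only on the relative order of one pair of letters. These functions span the four-dimensional space
\[
\cF^0=\{f\mid f(a)+f(\bar a)\text{ is independent of }a\}.
\]
The character $T_i\mapsto q$ sends every $h_a$ to $1$, so $\omega\in\cF$. A direct expansion gives
\[
\omega(o)+\omega(\bar o)=q^2+q+(q-1)^2(q+1)\,\nu,\qquad
\nu=\frac{z_2(z_1+z_3)}{(z_2-z_1)(z_3-z_2)} .
\]
As $\nu$ is not symmetric, $\omega\notin\cF^0$. Hence $\cF=\cF^0\oplus\K\omega$, and its annihilator in $\K^{S_3}$ is a line. Consequently $\Xi_3(p)=0$ if and only if
\[
p(z_3,z_2,z_1)=p(z_1,z_2,z_3),\qquad \sum_{\rm cyc}p=0,\qquad\sum_{\rm cyc}p\,\nu=0 ,
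\]
where the sums run over the cyclic permutations of the variables.

The first two conditions clearly hold for $\varrho$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials. Then
\[
\varrho\,\nu=\frac{(\sigma_1-z_2)^2(z_2^3-\sigma_3)}{(z_2-z_1)(z_3-z_2)} .
\]
So $-\sum_{\rm cyc}\varrho\nu$ is the divided difference of $(\sigma_1-t)^2(t^3-\sigma_3)$ at $t=z_1,z_2,z_3$. It equals
\[
(\sigma_1^3-2\sigma_1\sigma_2+\sigma_3)-2\sigma_1(\sigma_1^2-\sigma_2)+\sigma_1^3-\sigma_3=0 .
\]
Thus $(\varrho(z_a))_a$ spans the annihilator of $\cF$. So $\Xi_3(p)=0$ exactly when $p/\varrho$ is symmetric. The denominator of such a quotient divides every $\varrho(z_a)$, and these polynomials have no common factor. Hence $p/\varrho\in A_3^{S_3}$.

Finally, $[u_d,[u_{d-1},u_{d+1}]]$ is the image of $-(z_1z_2z_3)^{d-1}\varrho$ under $\Xi_3$.
\end{proof}

The coproduct in Theorem~\ref{thm:cubic}(1) should be compared with Turaev's coproduct on the skein algebra of the punctured torus \cite{Tu91}. Our proof does not use this comparison.

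\begin{remark}
Two questions about curves with exactly one singular point are not settled here. If the point is a node or cusp, we do not have a complete set of relations in all ranks. If the point is worse and Corollary~\ref{cor:partial} does not apply, as for a tacnode or a ramphoid cusp, we have proved only that there are no quadratic relations. We expect $\bU_X$ to be free in these cases too, that is, whenever $\bigoplus_x\widetilde\co_x/\co_x$ has length at least two.
\end{remark}

\end{document}
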